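\documentclass[11pt, reqno]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\R}{{\mathbb R}}

\title{A short proof of stable self-similar blow up for energy subcritical wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Donninger and Sch\"orkhuber proved that the spatially homogeneous blow up of
\[ \partial_t^2\psi-\Delta\psi=|\psi|^{p-1}\psi,\qquad 1<p\leq 3, \]
in $\R^3$ is stable under radial perturbations of small energy, with an explicit rate of convergence.
We give a short, self-contained proof of their theorem, for the same data and exponents and with the same rate.
The linear theory consists of two Gronwall estimates for a scalar ODE.
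The nonlinear theory is an iteration of local existence in which the blow up time is updated at each step.
Neither spectral theory nor semigroups are used.
\end{abstract}

\maketitle

\section{Introduction}

\noindent This note concerns the initial value problem
\begin{equation}\label{eq:nlw}
\left\{\begin{array}{l}
\Box\psi:=\partial_t^2\psi-\Delta\psi=F(\psi),\qquad F(\psi):=|\psi|^{p-1}\psi,\\
\psi[0]=(f,g)
\end{array}\right.
\end{equation}
in three space dimensions, where $1<p\leq 3$, $\psi$ is real, and $\psi[t]:=(\psi(t,\cdot),\psi_t(t,\cdot))$.
Put
\[ a:=\tfrac{2}{p-1}\geq 1,\qquad m:=a+1,\qquad \kappa:=(am)^{\frac1{p-1}}. \]
For $t_0\in\R$ and $\ell>0$ the equation is preserved by
\begin{equation}\label{eq:scaling}
\psi\mapsto\tilde\psi,\qquad \tilde\psi(t,x):=\ell^a\psi(t_0+\ell t,\ell x),
\end{equation}
and it has the self-similar solutions
\[ \psi^T(t,x):=\kappa(T-t)^{-a}, \]
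which become singular at time $T$.

Merle and Zaag \cite{MZ03}, \cite{MZ05} showed that for these exponents blow up always occurs at the rate of $\psi^T$, and the simulations of Bizo\'n, Chmaj and Tabor \cite{BCT04} indicate that $\psi^T$ also gives the generic profile.
After earlier work of Donninger \cite{D10}, its stability in the energy space was established by Donninger and Sch\"orkhuber \cite{DS12}.
Our purpose is to give a simpler proof of their result, which is stated in full as Theorem \ref{th:main}.

\begin{theorem}[\cite{DS12}, qualitative form]
Radial data that are close to $\psi^1[0]$ in the energy norm produce a solution which, for some $T$ near $1$, converges to $\psi^T$ in the backward lightcone of $(T,0)$.
\end{theorem}

The proof in \cite{DS12} works in similarity coordinates.
It constructs a semigroup, locates the spectrum of the nonself-adjoint generator by means of hypergeometric functions, computes the rank of a Riesz projection, and obtains decay from resolvent bounds and the Gearhart--Pr\"uss--Greiner theorem.
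A Lyapunov--Perron argument then solves a modified equation, and a topological argument finds a $T$ for which the modification vanishes.
This scheme has been extended to larger $p$ \cite{DS14} and to critical regularity \cite{D17}.
Ostermann \cite{O24} gave a streamlined version for all dimensions and powers without symmetry.
It retains these steps and, in $\R^3$, requires smallness in $H^2\times H^1$.
There are also other approaches.
Merle and Zaag \cite{MZ16} use modulation and a Lyapunov functional in the subconformal range, which here means $p<3$.
Kadar and Li \cite{KL26} use energy estimates to prove stability of the entire blow up surface, for perturbations that are small in Sobolev spaces of very high order.

We stay in the coordinates $(t,x)$ and use that $\psi^T$ does not depend on $x$.
The Fourier transform then turns the linearized equation into a scalar ODE.
At time $\theta$ before the blow up, the frequencies above $1/\theta$ still have bounded energy.
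The frequencies below $1/\theta$ add up to a function that is almost constant on a ball of radius comparable to $\theta$, and this constant is removed by shifting $T$.
Hence a solution that is $\delta$-close to $\psi^1$ at scale $1$ is $(C\theta^\nu\delta+C_\theta\delta^2)$-close to some $\psi^{T_1}$ at scale $\theta$, where $\nu>0$.
We fix a small $\theta$, take $\delta$ much smaller, rescale and repeat.
The nonlinear equation is only ever solved on one compact time interval, and $T$ is the sum of a geometrically convergent series.
The only facts we quote are textbook ones: basic properties of the Fourier transform and of $H^1$, and the energy theory of the linear wave equation.
Unlike the method of \cite{DS12}, our linear argument is specific to the homogeneous profile.

Both devices are borrowed from other settings.
Separating frequencies into two zones is standard for wave equations with time-dependent mass or damping, see, e.g., \cite{W04}, \cite{NW15}.
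The iteration follows the improvement of flatness arguments of elliptic regularity theory, as in \cite{C89}, and the renormalization method of Bricmont, Kupiainen and Lin \cite{BKL94}.
The local energy norm and the idea of absorbing the growing mode into the blow up time are taken from \cite{DS12}.
We are not aware of an earlier proof of blow up stability for Eq.~\eqref{eq:nlw} along the present lines.

\subsection{Formulation of the Cauchy problem}
All functions of $x$ are real and radial. We write $r=|x|$ and $B_R=\{x\in\R^3:r<R\}$.
A \emph{solution} in the lightcone
\[ \mc C_T:=\{(t,x):0\leq t<T,\ |x|\leq T-t\} \]
is a function $\psi$ that satisfies the equation in the sense of distributions and for which $\psi[t]$, dilated from $B_{T-t}$ to $B_1$, depends continuously on $t\in[0,T)$ in $H^1(B_1)\times L^2(B_1)$.
This is the regularity class of \cite{DS12}.

\subsection{Energy norm and the main result}
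The local energy norm is
\begin{equation}\label{eq:norm}
\|(f,g)\|_{\mc E(R)}^2:=\int_0^R\big(|rf'+f|^2+r^2g^2\big)\,dr
=\int_0^R r^2\big(|f'|^2+g^2\big)\,dr+Rf(R)^2 .
\end{equation}
By the first expression it increases with $R$.
By the second, together with the trace and Poincar\'e inequalities, it is equivalent to the norm of $H^1(B_R)\times L^2(B_R)$, locally uniformly in $R>0$.

\begin{theorem}[\cite{DS12}, quantitative form]\label{th:main}
Let $1<p\leq3$, $\varepsilon>0$ and $\omega:=\min\{1,\frac2{p-1}-\frac12\}$.
There are $\delta_*,C>0$, depending only on $p$ and $\varepsilon$, with the following property.
If $(f,g)$ are radial data with
\[ \delta:=\|(f,g)-\psi^1[0]\|_{\mc E(\frac32)}\leq\delta_*, \]
then there is a $T\in(\frac12,\frac32)$ with $|T-1|\leq C\delta$ such that Eq.~\eqref{eq:nlw} has a unique radial solution $\psi$ in $\mc C_T$, and
\begin{equation}\label{eq:main}
(T-t)^{\frac{5-p}{2(p-1)}}\|\psi[t]-\psi^T[t]\|_{\mc E(T-t)}\leq C\delta\,(T-t)^{\omega-\varepsilon}
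\end{equation}
for all $t\in[0,T)$.
\end{theorem}

The number $\omega$ is called $|\omega_p|$ in \cite{DS12}. Note that $\frac{5-p}{2(p-1)}=a-\frac12$.

\section{Rescaled norms and linearization}

It suffices to treat $\varepsilon<\omega$. We set $\mu:=\omega-\varepsilon$ and $\nu:=\omega-\frac\varepsilon2$, so that
\[ 0<\mu<\nu<\min\{1,a-\tfrac12\}. \]
A parameter $\theta\in(0,\frac14]$ will be fixed in Proposition \ref{prop:step}.
Constants implied by $\lesssim$ depend only on $p$ and $\varepsilon$. Any further dependence on $\theta$ is shown by a subscript.

\subsection{The norm at scale $\ell$}
Let $\mc H$ be the space of radial pairs in $H^1(\R^3)\times L^2(\R^3)$ and define
\[ \|(f,g)\|_{(\ell)}:=\ell^{a-\frac12}\|(f,g)\|_{\mc E(\frac32\ell)} . \]
This norm increases with $\ell$.
The transformation \eqref{eq:scaling} maps $\psi^T$ to $\psi^{(T-t_0)/\ell}$ and satisfies $\|\tilde\psi[t]\|_{(\ell')}=\|\psi[t_0+\ell t]\|_{(\ell\ell')}$.
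From \eqref{eq:norm} we obtain
\begin{align}
\|(f,g)\|_{(\ell)}&\lesssim\ell^{a-\frac12}\|(f,g)\|_{\mc H},\label{eq:byH}\\
\|(f,g)\|_{(\ell)}&\lesssim\ell^{a}\sup_{B_{3\ell/2}}\big(|f|+\ell|\nabla f|+\ell|g|\big),\label{eq:bysup}
\end{align}
where the first bound uses Hardy's inequality.

\subsection{The linearized equation}
Since $pa=m+1$, we have $F'(\psi^1)=m(m+1)(1-t)^{-2}$. The linearization at $\psi^1$ is therefore
\begin{equation}\label{eq:lin}
\Box v=\frac{m(m+1)}{(1-t)^2}\,v ,
\end{equation}
and we consider it on all of $\R^3$.
Varying the blow up time produces the \emph{symmetry mode} $\chi$,
\begin{equation}\label{eq:chi}
\chi(t):=(1-t)^{-m},\qquad \partial_T\psi^T\big|_{T=1}=-a\kappa\chi .
\end{equation}
Let $\mc X$ be the Banach space of functions $u$ with $u[\cdot]\in C([0,1-\theta],\mc H)$, normed by $\|u\|_{\mc X}:=\sup_t\|u[t]\|_{\mc H}$.
On $[0,1-\theta]$ the potential in Eq.~\eqref{eq:lin} is bounded.
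So for data in $\mc H$ and radial $G\in L^\infty_tL^2_x$, the equation $\Box u=F'(\psi^1)u+G$ has a unique solution in $\mc X$, and the usual energy estimate reads
\begin{equation}\label{eq:energy}
\|u\|_{\mc X}\lesssim_\theta\|u[0]\|_{\mc H}+\|G\|_{L^\infty_tL^2_x}.
\end{equation}

\section{Linear perturbation theory}

\subsection{Bounds at a fixed frequency}
If $v$ solves Eq.~\eqref{eq:lin} and $\hat v$ is its Fourier transform in $x$, then $y(s):=\hat v(1-s,\xi)$ satisfies
\begin{equation}\label{eq:ode}
y''+|\xi|^2y=m(m+1)s^{-2}y,\qquad 0<s\leq1 .
\end{equation}
We write $\lambda:=(1+|\xi|^2)^{1/2}$.

\begin{lemma}\label{lem:ode}
Let $y$ solve Eq.~\eqref{eq:ode} and set $z(s):=s^my(s)$ and $A:=|y'(1)|+\lambda|y(1)|$. Then, uniformly in $\xi\in\R^3$,
\begin{align}
|y'(s)|+\lambda|y(s)|&\lesssim A&&\text{for }1/\lambda\leq s\leq1,\label{eq:high}\\
(\lambda s)^{-\nu}|z'(s)|+\lambda|z(s)|&\lesssim\lambda^{-m}A&&\text{for }0<s\leq1/\lambda.\label{eq:low}
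\end{align}
\end{lemma}

\begin{proof}
The function $P:=|y'|^2+\lambda^2|y|^2$ satisfies
\[ |P'|=2\big(1+m(m+1)s^{-2}\big)\,|\mathrm{Re}(\bar yy')|\lesssim\lambda^{-1}s^{-2}P . \]
Since $\int_{1/\lambda}^1\lambda^{-1}s^{-2}\,ds\leq1$, Gronwall's inequality gives \eqref{eq:high}.

Now let $\lambda s\leq1$ and $Q:=(\lambda s)^{-2\nu}|z'|^2+\lambda^2|z|^2$.
In terms of $z$, Eq.~\eqref{eq:ode} reads $z''=\frac{2m}{s}z'-|\xi|^2z$, so that
\[ Q'=\frac{4m-2\nu}{s}(\lambda s)^{-2\nu}|z'|^2+2\big[\lambda^2-|\xi|^2(\lambda s)^{-2\nu}\big]\mathrm{Re}(\bar zz') . \]
The first term is nonnegative, and the square bracket is the difference of two numbers in $[0,\lambda^2(\lambda s)^{-2\nu}]$. Hence
\[ Q'\geq-2\lambda^2(\lambda s)^{-2\nu}|z||z'|\geq-\lambda(\lambda s)^{-\nu}Q . \]
Because $\nu<1$, we have $\int_0^{1/\lambda}\lambda(\lambda s)^{-\nu}\,ds=\frac1{1-\nu}$, and Gronwall's inequality gives $Q(s)\lesssim Q(1/\lambda)$.
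At $s=1/\lambda$ we have $z=\lambda^{-m}y$ and $z'=\lambda^{-m}(y'+m\lambda y)$.
Thus $Q(1/\lambda)\lesssim\lambda^{-2m}A^2$ by \eqref{eq:high}, and \eqref{eq:low} follows.
\end{proof}

\subsection{Linear time evolution modulo the symmetry mode}
The point of the next result is that its constants do not depend on $\theta$.

\begin{proposition}\label{prop:lin}
Let $v\in\mc X$ solve Eq.~\eqref{eq:lin}. Then there is a $c\in\R$ with $|c|\lesssim\|v[0]\|_{\mc H}$ and
\[ \|(v-c\chi)[1-\theta]\|_{(2\theta)}\lesssim\theta^\nu\|v[0]\|_{\mc H} . \]
\end{proposition}

\begin{proof}
Normalize $\|v[0]\|_{\mc H}=1$. By Plancherel's theorem, the quantity $A=A(\xi)$ of Lemma \ref{lem:ode} satisfies $\|A\|_{L^2(\R^3)}\lesssim1$.
Split $v=v^\sharp+v^\flat$ by restricting $\hat v$ to $\{\lambda\theta>1\}$ and $\{\lambda\theta\leq1\}$, respectively.
For the high frequencies, \eqref{eq:byH} and \eqref{eq:high} give
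\[ \|v^\sharp[1-\theta]\|_{(2\theta)}\lesssim\theta^{a-\frac12}\|A\|_{L^2}\lesssim\theta^\nu . \]

For the low frequencies write $v^\flat=\chi w$.
Then $w$ is real, radial and smooth in $x$, and $\hat w(1-s,\xi)=z(s)$ for $\lambda\theta\leq1$.
In the rest of the proof all functions are evaluated at $t=1-\theta$.
On the support of $\hat w$ we have $\lambda\theta\leq(\lambda\theta)^\nu$, so \eqref{eq:low} yields
\[ |\hat w|\lesssim\lambda^{-m-1}A\leq\lambda^{\nu-m}A,\qquad
|\hat w_t|+\theta\lambda^2|\hat w|\lesssim\theta^\nu\lambda^{\nu-m}A . \]
The condition $\nu<a-\frac12$ means $m-\nu>\frac32$, so $\|\lambda^{\nu-m}A\|_{L^1(\R^3)}\lesssim1$ by Cauchy--Schwarz. By Fourier inversion,
\[ \|w\|_{L^\infty}\lesssim1,\qquad\|w_t\|_{L^\infty}+\theta\|\nabla^2w\|_{L^\infty}\lesssim\theta^\nu . \]
Set $c:=w(1-\theta,0)$, so that $|c|\lesssim 1$. As $w$ is radial, its gradient vanishes at the origin, and Taylor's theorem gives
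\[ |w-c|+\theta|\nabla w|+\theta|w_t|\lesssim\theta^{1+\nu}\quad\text{on }B_{3\theta}. \]
Since $\chi=\theta^{-a-1}$ and $\theta\chi'=m\chi$, the function $u:=v^\flat-c\chi=\chi\,(w-c)$ satisfies $|u|+\theta|\nabla u|+\theta|u_t|\lesssim\theta^{\nu-a}$ on $B_{3\theta}$.
Now \eqref{eq:bysup} gives $\|u[1-\theta]\|_{(2\theta)}\lesssim\theta^\nu$, and $v-c\chi=v^\sharp+u$.
\end{proof}

\section{Nonlinear perturbation theory}

\subsection{Existence up to time $1-\theta$}
On a compact time interval, the standard contraction argument shows that the linearization is accurate to second order.

\begin{lemma}\label{lem:local}
Let $v\in\mc X$ solve Eq.~\eqref{eq:lin} and let $\eta:=\|v[0]\|_{\mc H}$ be sufficiently small, depending on $\theta$.
Then there is a $\varphi\in\mc X$ with $\varphi[0]=v[0]$ such that $\psi=\psi^1+\varphi$ solves $\Box\psi=F(\psi)$ on $[0,1-\theta]\times\R^3$ and
\[ \|\varphi\|_{\mc X}\lesssim_\theta\eta,\qquad\|\varphi-v\|_{\mc X}\lesssim_\theta\eta^2 . \]
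\end{lemma}

\begin{proof}
We have to solve $\Box\varphi=F'(\psi^1)\varphi+N(\varphi)$, where
\[ N(\varphi):=F(\psi^1+\varphi)-F(\psi^1)-F'(\psi^1)\varphi . \]
For $b\in[\kappa,\kappa\theta^{-a}]$ and $q\in\R$ we have $|F'(b+q)-F'(b)|\lesssim_\theta|q|+q^2$.
For $|q|\leq\kappa/2$ this holds because $F$ is smooth on $(0,\infty)$, and for $|q|>\kappa/2$ because $p-1\leq2$.
The mean value theorem, H\"older's inequality and the embedding $H^1(\R^3)\subset L^4\cap L^6$ now give
\[ \|N(\varphi_1)-N(\varphi_2)\|_{L^\infty_tL^2_x}\lesssim_\theta\big(\|\varphi_1\|_{\mc X}+\|\varphi_2\|_{\mc X}\big)\|\varphi_1-\varphi_2\|_{\mc X} \]
on the unit ball of $\mc X$. Also $N(0)=0$.
Consider the map $\varphi\mapsto v+u$, where $\Box u=F'(\psi^1)u+N(\varphi)$ and $u[0]=0$.
On the ball $\{\|\varphi-v\|_{\mc X}\leq\eta\}$, estimate \eqref{eq:energy} shows that $\|\varphi\|_{\mc X}\lesssim_\theta\eta$, that $\|u\|_{\mc X}\lesssim_\theta\eta^2$, and that the map has Lipschitz constant $O_\theta(\eta)$.
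For small $\eta$ it is therefore a contraction of this ball, and its fixed point has the stated properties.
\end{proof}

\subsection{Passing to a smaller scale}

\begin{proposition}\label{prop:step}
There are $\theta\in(0,\frac14]$ and $M,\delta_*>0$ with $4M\delta_*\leq\theta$, depending only on $p$ and $\varepsilon$, such that the following holds.
Let $t_0<T_0$, $\ell_0:=T_0-t_0$ and $t_1:=T_0-\theta\ell_0$, and let $(f,g)$ be radial data on $B_{3\ell_0/2}$ with
\[ \delta_0:=\|(f,g)-\psi^{T_0}[t_0]\|_{(\ell_0)}\leq\delta_* . \]
Then there are a solution $\psi$ of $\Box\psi=F(\psi)$ on $[t_0,t_1]\times\R^3$, with $(\psi-\psi^{T_0})[\cdot]\in C([t_0,t_1],\mc H)$ and $\psi[t_0]=(f,g)$ on $B_{3\ell_0/2}$, and a time $T_1$ with $0<\ell_1:=T_1-t_1\leq\frac12\ell_0$, such that
\begin{align}
\|\psi[t]-\psi^{T_0}[t]\|_{(\ell_0)}&\leq M\delta_0\qquad\text{for }t\in[t_0,t_1],\label{eq:stay}\\
|T_1-T_0|&\leq M\delta_0\ell_0,\label{eq:shift}\\
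\|\psi[t_1]-\psi^{T_1}[t_1]\|_{(\ell_1)}&\leq(\ell_1/\ell_0)^\mu\,\delta_0.\label{eq:improve}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{eq:scaling} we may assume $t_0=0$ and $T_0=\ell_0=1$, so that $t_1=1-\theta$.
For the moment let $\theta$ be arbitrary and let $\delta_0$ be small depending on $\theta$.
Extend $(f,g)-\psi^1[0]$ to $\R^3$ by reflecting across $r=\frac32$ and cutting off before $r=2$.
Let $v$ solve Eq.~\eqref{eq:lin} with these data, so that $\|v[0]\|_{\mc H}\lesssim\delta_0$.
Take $\psi=\psi^1+\varphi$ from Lemma \ref{lem:local} and $c$ from Proposition \ref{prop:lin}, and define
\[ T_1:=1-\frac{c}{a\kappa}. \]
By \eqref{eq:byH} and $|c|\lesssim\delta_0$, the bounds \eqref{eq:stay} and \eqref{eq:shift} hold with some $M=M(\theta)$.
For small $\delta_0$ we have $|T_1-1|\leq\frac\theta2$, and hence $\frac\theta2\leq\ell_1\leq2\theta\leq\frac12$.

By \eqref{eq:chi} and Taylor's theorem in $T$, the pair of constants $\psi^{T_1}[t_1]$ equals $\psi^1[t_1]+c\chi[t_1]+O_\theta(\delta_0^2)$. Therefore
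\[ \psi[t_1]-\psi^{T_1}[t_1]=(v-c\chi)[t_1]+(\varphi-v)[t_1]+O_\theta(\delta_0^2). \]
Since $\|\cdot\|_{(\ell_1)}\leq\|\cdot\|_{(2\theta)}$, Proposition \ref{prop:lin} and Lemma \ref{lem:local} give
\[ \|\psi[t_1]-\psi^{T_1}[t_1]\|_{(\ell_1)}\leq C_0\theta^\nu\delta_0+C_\theta\delta_0^2 \]
with $C_0$ independent of $\theta$.
As $\mu<\nu$, we can fix $\theta$ so that $C_0\theta^\nu\leq\frac12(\theta/2)^\mu$.
Then we choose $\delta_*$ so small that the smallness conditions above hold, $4M\delta_*\leq\theta$, and $C_\theta\delta_*\leq\frac12(\theta/2)^\mu$.
This proves \eqref{eq:improve} because $\theta/2\leq\ell_1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

\begin{proof}
Take $\theta$, $M$ and $\delta_*$ from Proposition \ref{prop:step} and start with $t_0=0$, $T_0=1$ and $\delta_0=\delta$.
By \eqref{eq:improve}, the proposition can be applied indefinitely, each time to the final data of the previous step.
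This produces times $t_n<T_n$, scales $\ell_n=T_n-t_n$, and solutions $\psi_n$ on $[t_n,t_{n+1}]\times\R^3$ such that
\[ t_{n+1}=T_n-\theta\ell_n,\qquad\ell_{n+1}\leq\tfrac12\ell_n,\qquad\|\psi_n[t_n]-\psi^{T_n}[t_n]\|_{(\ell_n)}\leq\delta\ell_n^\mu , \]
and $\psi_n[t_n]=\psi_{n-1}[t_n]$ on $B_{3\ell_n/2}$ for $n\geq1$.
By \eqref{eq:shift}, $|T_{n+1}-T_n|\leq M\delta\ell_n^{1+\mu}$. Hence $T_n$ and $t_n$ converge to a common limit $T$, and
\begin{equation}\label{eq:T}
|T-T_n|\leq2M\delta\ell_n^{1+\mu}\leq\tfrac\theta2\ell_n .
\end{equation}
In particular $|T-1|\leq2M\delta\leq\frac18$.
For $t\in[t_n,t_{n+1}]$ we have $\theta\ell_n\leq T_n-t\leq\ell_n$, and so
\begin{equation}\label{eq:comparable}
\tfrac\theta2\ell_n\leq T'-t\leq\tfrac32\ell_n\quad\text{for all $T'$ between $T_n$ and $T$.}
\end{equation}
Thus the slice of $\mc C_T$ at time $t_n$ has radius at most $\frac32\ell_n$, and the Cauchy data of $\psi_{n-1}$ and $\psi_n$ agree on it.
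The $\psi_n$ therefore join to a solution $\psi$ of Eq.~\eqref{eq:nlw} in $\mc C_T$.

Let $t\in[t_n,t_{n+1}]$. The mean value theorem in $T$, together with \eqref{eq:comparable} and \eqref{eq:bysup}, gives $\|\psi^{T_n}[t]-\psi^T[t]\|_{(\ell_n)}\lesssim_\theta|T-T_n|/\ell_n$.
Using \eqref{eq:stay}, \eqref{eq:T} and \eqref{eq:comparable}, we conclude that
\begin{align*}
(T-t)^{a-\frac12}\|\psi[t]-\psi^T[t]\|_{\mc E(T-t)}
&\lesssim\|\psi_n[t]-\psi^{T_n}[t]\|_{(\ell_n)}+\|\psi^{T_n}[t]-\psi^T[t]\|_{(\ell_n)}\\
&\lesssim_\theta\delta\ell_n^\mu\lesssim_\theta\delta\,(T-t)^\mu .
\end{align*}
This is \eqref{eq:main}, since $\mu=\omega-\varepsilon$ and $\theta$ depends only on $p$ and $\varepsilon$.

For uniqueness, let $\phi$ be any solution in $\mc C_T$ with the same data, put $u:=\psi-\phi$, and fix $t_*<T$.
The function $ru$ vanishes at $r=0$, has zero data, and satisfies $(\partial_t^2-\partial_r^2)(ru)=r(F(\psi)-F(\phi))$.
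The energy inequality in the cone, which extends to our class of solutions by mollifying $u$ in $x$, gives
\[ \|u[t]\|_{\mc E(T-t)}\leq\int_0^t\|F(\psi(t'))-F(\phi(t'))\|_{L^2(B_{T-t'})}\,dt' . \]
We have $|F(\psi)-F(\phi)|\lesssim(1+\psi^2+\phi^2)|u|$.
By H\"older's inequality and $H^1\subset L^6$, the integrand is at most $K\|u[t']\|_{\mc E(T-t')}$ for $t'\leq t_*$, where $K$ depends on $t_*$ and on the two solutions.
Gronwall's inequality gives $u=0$ for $t\leq t_*$, and $t_*<T$ was arbitrary.
\end{proof}

\end{document}
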